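\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Gc}{\mathrm{Gr}_2}
\newcommand{\Gr}{\widetilde{\mathrm{Gr}}_4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CPb}{\overline{\mathbb{C}P}{}^2}

\title{A Hirzebruch--Kodaira theorem for Wolf spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a manifold of dimension at least eight which is homeomorphic to a Wolf space carries no quaternionic K\"ahler metric of negative or zero scalar curvature. Together with the recent solution of the LeBrun--Salamon conjecture, this shows that a quaternionic K\"ahler manifold homeomorphic to a Wolf space is homothetic to it, and that no closed manifold has quaternionic K\"ahler metrics of both positive and negative scalar curvature. We also prove that, on any closed manifold, the normalized volumes of negative quaternionic K\"ahler metrics form a finite set.
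\end{abstract}

\textit{Keywords: quaternionic K\"ahler metrics, Wolf spaces, Pontryagin classes, Einstein constants.}

\textit{MSC class: 53C26, 53C25, 57R20}

\tableofcontents

\section{Introduction}

A K\"ahler manifold homeomorphic to $\mathbb{C}P^n$ is biholomorphic to it. Hirzebruch and Kodaira \cite{HK57} proved this for manifolds diffeomorphic to $\mathbb{C}P^n$, apart from a possible exception with negative first Chern class. Novikov's theorem \cite{Nov65} extended their result to homeomorphisms, and Yau removed the exception using his Chern number inequality \cite{Yau77}. For general manifolds the topology does not determine the sign of the first Chern class. Answering a question of Besse \cite{Bes87}, Catanese and LeBrun \cite{CL97} found closed manifolds with K\"ahler--Einstein metrics of both signs (see also \cite{LL26}).

Quaternionic K\"ahler (QK) manifolds, which have dimension $4n\geq 8$ and holonomy in $Sp(n)Sp(1)$, form the only other class of special holonomy in Berger's list whose Einstein constant can take either sign. The compact symmetric spaces among those of positive scalar curvature are the Wolf spaces \cite{Wol65}. LeBrun and Salamon \cite{LS94} conjectured that there are no other compact positive examples, and this is proved in the recent preprints \cite{OAI26,HLW26} (see also \cite{DGLS26} for $n\leq14$). The negative case is much less understood. The twistor space is no longer projective, there are no Killing fields, and it is not known whether a compact example can be simply connected. In particular, the classification in the positive case leaves open whether a Wolf space also carries a negative QK metric.

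Our purpose is to settle this question for every Wolf space. The argument has the following steps.

\begin{itemize}
\item A QK structure has a class $u\in H^4(M;\mathbb{R})$, proportional to the class of its parallel $4$-form. In Section \ref{ineqsec} we define a number $F(u)$ using only $u$ and the first two Pontryagin classes. We show that $F(u)\leq0$ if the scalar curvature is negative, with equality only for locally symmetric spaces. This takes the place of Yau's inequality.

\item For a hypothetical second QK structure on a Wolf space, $u$ need not be proportional to the standard class. In Section \ref{mainsec} we restrict $u$ by congruences modulo $4$ and $3$ and by the Hodge--Riemann relations, and we show that no remaining class is compatible with Section \ref{ineqsec}. The result is:

\textbf{Theorem \ref{main}:} A smooth manifold homeomorphic to a Wolf space of dimension $4n\geq8$ admits no QK metric of scalar curvature $\leq0$.

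Combined with the LeBrun--Salamon conjecture it gives:

\textbf{Corollary \ref{maincor}:} A QK manifold homeomorphic to a Wolf space is homothetic to it. Two compact QK manifolds, one of positive and one of negative scalar curvature, are never homeomorphic.

\item Section \ref{finsec} treats an arbitrary underlying manifold:

\textbf{Theorem \ref{finite}:} On a closed manifold of dimension $4n\geq8$, the QK metrics with a fixed negative scalar curvature have only finitely many volumes. If $n\geq5$, only finitely many classes $u$ occur.
\end{itemize}

These results relate to earlier work as follows.

\begin{itemize}
\item LeBrun \cite{LeB88} and Horan \cite{Hor96} proved that compact QK structures of positive, respectively negative, scalar curvature cannot be deformed. Theorems \ref{main} and \ref{finite} concern all QK structures on the manifold at once. Neither theorem depends on the LeBrun--Salamon conjecture.
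\item The algebra in Appendix \ref{app} is the degree two case of the Rozansky--Witten calculation of Hitchin and Sawon \cite{HS01} for hyperk\"ahler manifolds. Roberts and Sawon \cite[Section 3]{RS02} suggested that such calculations should produce inequalities in the QK case.
\item We use the description of harmonic forms due to Semmelmann and Weingart \cite{SW02}. For positive scalar curvature, the Hodge--Riemann positivity of Lemma \ref{HR} goes back to \cite{NT83,Fuj87}, and it is combined with the characteristic forms of the Weyl curvature in \cite{DGLS26}.
\end{itemize}

\section{Review of quaternionic K\"ahler manifolds and Wolf spaces}

This section fixes notation and records the facts that we need. General references are \cite{Sal82,Bes87}. All manifolds are connected, and $n\geq2$.

\subsection{Curvature and characteristic classes}

Let $(M^{4n},g)$ be a compact QK manifold. It has a parallel bundle $Q\subset\mathrm{End}(TM)$, locally spanned by almost complex structures $I_1,I_2,I_3$ with K\"ahler forms $\omega_i$. The $4$-form $\Omega=\sum\omega_i^2$ is parallel, and we orient $M$ by $\Omega^n$. Locally $TM\otimes\mathbb{C}=E\otimes H$, where $E$ and $H$ are symplectic bundles of ranks $2n$ and $2$. The curvature tensor decomposes as
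\begin{equation}
R=\nu R_0+W,\qquad \mathrm{Ric}=4(n+2)\nu g .
\end{equation}
Here $R_0$ is the parallel tensor modelled on $\mathbb{H}P^n$ with sectional curvatures in $[1,4]$, and the Weyl curvature $W$ is a section of $S^4E^*$. When $\nu\neq0$ we scale $g$ so that $\nu=\pm1$.

Put $u:=\frac14p_1(Q)$. For $\nu=\pm1$ this class is represented by a fixed positive multiple of $\Omega$. Thus $V:=\int_Mu^n$ is a fixed positive multiple of the volume, and $4^nV\in\mathbb{Z}$. Let $\pm x_1,\dots,\pm x_n$ and $\pm h$ be the formal Chern roots of $E$ and $H$, so that $u=h^2$. We define
\begin{equation}
\tau_k:=\frac12\sum_i\big((x_i+h)^{2k}+(x_i-h)^{2k}\big),\qquad
P_k:=(-1)^k\Big(u^k+\sum_ix_i^{2k}\Big).
\end{equation}
Then $\tau_1=\frac12p_1(M)$ and $\tau_2=\frac12p_1(M)^2-p_2(M)$, while
\begin{equation}\label{Ptau}
P_1=(n-1)u-\tau_1,\qquad P_2=\tau_2-6u\tau_1+(5n+1)u^2 .
\end{equation}
The Levi-Civita connection and the solder form combine to a Cartan connection with values in $\mathfrak{sp}(n+1)$ if $\nu=1$, and in $\mathfrak{sp}(n,1)$ if $\nu=-1$. Its curvature is $R-\nu R_0=W$. Letting it act on $E\oplus H$, and regarding $W$ as an $\mathrm{End}(E)$-valued $2$-form, we obtain for both signs
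\begin{equation}\label{CW}
P_k=\tfrac12(2\pi)^{-2k}\,[\tr W^{2k}] .
\end{equation}

\begin{definition}
Let $M^{4n}$ be a closed orientable manifold, and let $u\in H^4(M;\mathbb{R})$ satisfy $u^n\neq0$. For $\xi\in H^{4j}(M;\mathbb{R})$ we set
\[
\la\xi\ra:=\int_M\xi\,u^{n-j}\Big/\int_Mu^n .
\]
This number does not depend on the orientation.
\end{definition}

\subsection{Positivity of invariant classes}

Suppose that $\nu<0$. Write $\Lambda^{a,b}E$ for the irreducible summand of highest weight in $\Lambda^aE\otimes\Lambda^bE$, where $n\geq a\geq b\geq0$. By \cite[Section 5]{SW02}, every harmonic form is a sum of harmonic forms of the following types:
\begin{itemize}
\item $\Lambda^{a,a}E$, which occurs in the forms once in each of the degrees $2a,2a+4,\dots,4n-2a$, and in no other degree;
\item $S^{2n-a-b}H\otimes\Lambda^{a,b}E$, which occurs only in degrees $\geq2n-a+b\geq n$.
\end{itemize}
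Let $\mathcal{A}\subset H^{4*}(M;\mathbb{R})$ be the algebra of classes represented by pointwise $Sp(1)$-invariant closed forms. It contains $u$ and, by (\ref{CW}), the Pontryagin classes. If $n\geq5$, it contains all of $H^4(M;\mathbb{R})$.

\begin{lemma}\label{HR}
If $\nu<0$, $2j\leq n$ and $0\neq\xi\in\mathcal{A}$ has degree $4j$, then $\int_M\xi^2u^{n-2j}>0$.
\end{lemma}

\begin{proof}
The Laplacian preserves the decomposition of forms into types, so the harmonic representative of $\xi$ is $Sp(1)$-invariant. It therefore equals $\sum_i\Omega^{j-i}\xi_i$, where $\xi_i$ is a real $4i$-form of type $\Lambda^{2i,2i}E$. By Schur's lemma the mixed terms in $\xi^2\Omega^{n-2j}$ vanish. Averaging over $Sp(1)$ shows that $\xi_i^2\Omega^{n-2i}$ is a positive multiple of $\xi_i^2\omega_1^{2n-4i}$. The form $\xi_i$ has type $(2i,2i)$ for $I_1$. It is primitive, since the $Sp(n)$-module $\Lambda^{2i,2i}E$ does not occur in degree $4i-2$. The pointwise Hodge--Riemann relations now give $\xi_i^2\omega_1^{2n-4i}>0$ wherever $\xi_i\neq0$.
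\end{proof}

\subsection{Wolf spaces}\label{wolfsec}

The Wolf spaces are $\mathbb{H}P^n$, the complex Grassmannian $\Gc(\mathbb{C}^{n+2})$, the oriented real Grassmannian $\Gr(\mathbb{R}^{n+4})$, and five exceptional spaces. The only coincidence is $\Gr(\mathbb{R}^6)=\Gc(\mathbb{C}^4)$. All are simply connected and have $b_2\leq1$. We denote the class $u$ of the symmetric structure by $u_0$. The statements about cohomology below follow from Borel's presentation \cite{Bor53}.

\medskip
\emph{Spaces with $b_4=1$.} On $\mathbb{H}P^n$ we have $\tau_1=(n-1)u_0$. On an exceptional space $G/K'Sp(1)$, the Killing form of $G$ gives the relation $\sum x_i^2=-\iota u_0$, so that $\tau_1=(n-\iota)u_0$. For $G_2$ the roots of $E$ are $\pm y,\pm3y$ with $u_0+3y^2=0$. In the other four cases $\iota$ is the Dynkin index of the $K'$-module $E$:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
G&G_2&F_4&E_6&E_7&E_8\\\hline
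n&2&7&10&16&28\\
\iota&10/3&5&6&8&12
\end{array}
\end{equation}
A subgroup $SU(3)\subset G_2$ generated by long roots gives a quaternionic submanifold $\Gc(\mathbb{C}^3)$ of $G_2/SO(4)$. In the same way, the other four exceptional spaces contain $\Gc(\mathbb{C}^4)$, and hence $\mathbb{H}P^1$.

\medskip
\emph{Grassmannians.} Let $U$ be the tautological oriented real $4$-plane bundle, and write $e(U)=y_1y_2$ and $p_1(U)=y_1^2+y_2^2$. In the complex case we orient $U$ so that its Chern roots are $y_1$ and $-y_2$. Put
\[
C:=\tfrac14(y_1+y_2)^2,\qquad S:=-\tfrac14(y_1-y_2)^2 .
\]
Then $u_0=C$, and $C,S$ form a basis of $H^4$, except on $\Gr(\mathbb{R}^8)$. The embeddings $\Gc(\mathbb{C}^k)\subset\Gr(\mathbb{R}^{2k})$ preserve $C$ and $S$. Reversing the orientation of the $4$-planes defines an involution $\sigma$ of the real Grassmannian, which sends $(C,S)$ to $(-S,-C)$. Since $C+S=e(U)$ and $C-S=\frac12p_1(U)$, the values on three standard cycles are
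\begin{equation}\label{cycles}
\begin{array}{c|ccc}
\text{cycle}&\mathbb{H}P^1\subset\Gc(\mathbb{C}^4)&\CPb=\Gc(\mathbb{C}^3)&S^4=\Gr(\mathbb{R}^5)\\\hline
(C,S)&(1,0)&(\frac34,\frac14)&(1,1)
\end{array}
\end{equation}

Let $\varphi$ be homogeneous of degree $n$ in $C,S$. Up to a non-zero constant, its integral is the coefficient of $(y_1y_2)^{n+1}$ in $\varphi\,(y_1+y_2)^2$ in the complex case, and of $(y_1y_2)^{n+2}$ in $\varphi\,(y_1^2-y_2^2)^2$ in the real case. We substitute $y_1=y_2^{-1}=e^{i\vartheta}$, so that
\[
C=\cos^2\vartheta=\frac{1+x}2,\qquad S=\sin^2\vartheta=\frac{1-x}2,\qquad x:=\cos2\vartheta .
\]
A homogeneous polynomial of degree $j$ in $C,S$ thereby becomes a polynomial of degree $\leq j$ in $x\in[-1,1]$, and
\begin{equation}\label{mu}
\int_M\varphi=\mathrm{const}\cdot\int\varphi\,d\mu .
\end{equation}
Here $\mu$ is the probability measure proportional to $\cos^2\vartheta\,d\vartheta$ in the complex case, and to $\cos^2\vartheta\sin^2\vartheta\,d\vartheta$ in the real case. Finally, $TM=\mathrm{Hom}(U,U^\perp)$, over $\mathbb{C}$ or $\mathbb{R}$ respectively, gives
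\begin{equation}\label{taus}
\begin{aligned}
\Gc(\mathbb{C}^{n+2}):&\quad \tau_1=nx-2, &\tau_2&=2nx^2-8x-n-6,\\
\Gr(\mathbb{R}^{n+4}):&\quad \tau_1=(n-4)x, &\tau_2&=(2n-32)x^2-(n-4).
\end{aligned}
\end{equation}

\section{An inequality for the first two Pontryagin classes}\label{ineqsec}

We first express a characteristic number of degree eight by curvature integrals. We then bound the quartic term by a Hodge index type argument, which leads to Theorem \ref{ineq}.

\subsection{The curvature identity}

Write $\av$ for the average of a function over $M$. For a symmetric $2$-tensor $T$ put
\[
q(T):=\tfrac14(\tr T)^2-|T|^2=\tfrac{n-1}{4n}(\tr T)^2-|T^\circ|^2,
\]
where $T^\circ$ is the trace-free part. Let $T_W$ be given in an orthonormal frame by $(T_W)_{ij}=W_{iklm}W_{jklm}$, so that $\tr T_W=|W|^2$.

\begin{proposition}\label{identity}
There are constants $c_1,c_2,A,B$, depending only on $n$ and with $c_2>0$, such that every compact QK manifold with $\nu=\pm1$ satisfies
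\begin{align}
\la P_1\ra&=c_1\av|W|^2,\label{id1}\\
\la5P_1^2+2P_2\ra&=A\av q(T_W)+B\av\big(\nu|\nabla W|^2+c_2|W|^2\big).\label{id2}
\end{align}
\end{proposition}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

The symmetric spaces determine all that we need to know about the constants. Set
\[
\alpha:=\frac{5(2n+1)}{2n-1},\qquad\beta:=\frac{2(n+2)}{3(2n-1)} .
\]

\begin{lemma}\label{constants}
We have $c_1>0$, $\frac{n-1}{4n}A=\alpha c_1^2$ and $Bc_2=\beta c_1$. In particular $A,B>0$. On every Wolf space,
\begin{equation}\label{wolfeq}
\la5P_1^2+2P_2\ra=\alpha\la P_1\ra^2+\beta\la P_1\ra .
\end{equation}
\end{lemma}

\begin{proof}
For $u=C$, formulas (\ref{Ptau}), (\ref{mu}) and (\ref{taus}) give
\[
\begin{array}{c|cccc}
&P_1&P_2&\la S\ra&\la S^2\ra\\\hline
\Gc&C+(n+2)S&(n+2)S^2-C^2&\frac1{2n+1}&\frac3{4n^2-1}\\[2pt]
\Gr&3C+(n-4)S&(n-28)S^2+48CS-3C^2&\frac3{2n+1}&\frac{15}{4n^2-1}
\end{array}
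\]
The pair $(\la P_1\ra,\la5P_1^2+2P_2\ra)$ is therefore
\[
\Big(\frac{3(n+1)}{2n+1},\frac{(n+1)(47n+49)}{4n^2-1}\Big),\quad\text{respectively}\quad
\Big(\frac{9(n-1)}{2n+1},\frac{(n-1)(411n-393)}{4n^2-1}\Big).
\]
On $G_2/SO(4)$ we have $P_1=\frac73u_0$ and $P_2=\frac{91}9u_0^2$, so the pair is $(\frac73,\frac{427}9)$. All three pairs satisfy (\ref{wolfeq}), and they show that $c_1>0$.

On any Wolf space $\nabla W=0$, and $T_W$ is a constant multiple of $g$ by irreducibility. So Proposition \ref{identity} gives (\ref{wolfeq}) with the coefficients $(n-1)A/(4nc_1^2)$ and $Bc_2/c_1$ in place of $\alpha$ and $\beta$. For each $n\geq2$ the examples above provide two distinct non-zero values of $\la P_1\ra$. Hence the coefficients agree.
\end{proof}

\subsection{The case of negative scalar curvature}

\begin{definition}
A symmetric $2$-tensor $T$ is \emph{Hermitian} if $T(I_a\cdot,I_a\cdot)=T$ for $a=1,2,3$. We call it \emph{closed} if $\operatorname{div}T=\frac14d\tr T$.
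\end{definition}

The tensor $T_W$ is Hermitian because $W$ is $Sp(1)$-invariant. It is also closed. Indeed, $W$ satisfies the second Bianchi identity and is divergence-free, so
\[
\nabla_i(T_W)_{ij}=W_{iklm}\nabla_iW_{jklm}=\tfrac14\nabla_j|W|^2 .
\]
The next proof follows the Bochner approach to the Alexandrov--Fenchel inequality \cite{SvH19}. Along the way it recovers the known lower bound for the first eigenvalue (compare \cite{SW02}).

\begin{lemma}\label{hodgeindex}
If $\nu=-1$ and $T$ is closed and Hermitian, then $\av q(T)\leq\frac{n-1}{4n}(\av\tr T)^2$.
\end{lemma}

\begin{proof}
For a function $\psi$ put $\Delta\psi=\tr\nabla d\psi$ and
\[
\mathcal{D}\psi:=\frac14\Big(\nabla d\psi+\sum_a\nabla d\psi(I_a\cdot,I_a\cdot)\Big)+2\psi g .
\]
This tensor is Hermitian, with trace $(\Delta+8n)\psi$. The Ricci identity and the standard formula $\sum_iR(e_i,I_ae_i)=-8n\nu I_a$ give
\[
\operatorname{div}\nabla d\psi=d\Delta\psi-4(n+2)d\psi,\qquad
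\operatorname{div}\sum_a\nabla d\psi(I_a\cdot,I_a\cdot)=12n\,d\psi .
\]
Hence $\mathcal{D}\psi$ is closed. Let $\mathcal{B}$ be the symmetric bilinear form with $\mathcal{B}(T,T)=\av q(T)$. If $T$ is closed and Hermitian, then $\frac14(\tr T)g-T$ is Hermitian and divergence-free. Integration by parts therefore yields
\begin{equation}\label{parts}
\mathcal{B}(T,\mathcal{D}\psi)=2(n-1)\av(\psi\tr T).
\end{equation}
If $\Delta\psi=-\lambda\psi$, then (\ref{parts}) with $T=\mathcal{D}\psi$ becomes
\[
\av|(\mathcal{D}\psi)^\circ|^2=\tfrac{n-1}{4n}\,\lambda(\lambda-8n)\av\psi^2 .
\]
So every non-zero eigenvalue satisfies $\lambda\geq8n$, and $\mathcal{D}\psi=0$ if $\lambda=8n$.

By (\ref{parts}), $\tr T$ is then orthogonal to the kernel of $\Delta+8n$, and we can solve $(\Delta+8n)\psi=\tr T$. The tensor $T':=T-\mathcal{D}\psi$ is closed, Hermitian and trace-free. Thus $\mathcal{B}(T',\mathcal{D}\psi)=0$ and $\mathcal{B}(T',T')\leq0$, which gives
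\[
\mathcal{B}(T,T)\leq2(n-1)\av\big(\psi(\Delta+8n)\psi\big)\leq16n(n-1)(\av\psi)^2 .
\]
The claim follows because $8n\av\psi=\av\tr T$.
\end{proof}

\begin{definition}
Put $K:=2(n+2)(7n-4)$. For $u\in H^4(M;\mathbb{R})$ with $u^n\neq0$, let
\begin{equation}\label{F}
F(u):=K-5(n+2)\la\tau_1\ra-15\la\tau_1\ra^2+3(2n-1)\Big(\la\tau_2\ra+\frac52\big(\la\tau_1^2\ra-\la\tau_1\ra^2\big)\Big).
\end{equation}
\end{definition}

\begin{theorem}\label{ineq}
Every Wolf space has $F(u_0)=0$. A compact QK manifold with $\nu<0$ satisfies
\[
\la\tau_1\ra\leq n-1\qquad\text{and}\qquad F(u)\leq0,
\]
and both inequalities are strict unless it is locally symmetric.
\end{theorem}

\begin{proof}
Substituting (\ref{Ptau}), one finds
\[
F(u)=\tfrac32(2n-1)\big(\la5P_1^2+2P_2\ra-\alpha\la P_1\ra^2-\beta\la P_1\ra\big).
\]
So the first claim is (\ref{wolfeq}). For $\nu=-1$, Proposition \ref{identity} and Lemmas \ref{constants} and \ref{hodgeindex} give
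\[
n-1-\la\tau_1\ra=c_1\av|W|^2,\qquad F(u)\leq-\tfrac32(2n-1)B\av|\nabla W|^2 .
\]
The claims follow, since $c_1,B>0$ and $\nabla R=\nabla W$.
\end{proof}

The first of the two inequalities is the classical Chern--Weil inequality, compare \cite{Sal82}.

\section{Quaternionic K\"ahler metrics on manifolds homeomorphic to Wolf spaces}\label{mainsec}

We now come to the main result.

\begin{theorem}\label{main}
A smooth manifold $M$ homeomorphic to a Wolf space $M_0$ of dimension $4n\geq8$ admits no QK metric of scalar curvature $\leq0$.
\end{theorem}

A QK metric with $\nu=0$ on the simply connected manifold $M$ would be hyperk\"ahler. This forces $b_2\geq3$, which is false. So we assume, until the proof is complete, that $M$ has a QK metric with $\nu=-1$ and class $u$.

We identify the cohomology rings of $M$ and $M_0$. By \cite{Nov65} this identifies the classes $\tau_k$, so $F(u)$ can be computed on $M_0$. A simply connected symmetric space of negative Ricci curvature is non-compact. Hence $M$ is not locally symmetric, and Theorem \ref{ineq} gives
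\begin{equation}\label{hyp}
\la\tau_1\ra<n-1,\qquad F(u)<0 .
\end{equation}
We will contradict (\ref{hyp}) in each case.

\subsection{Congruences and the spaces with $b_4=1$}

\begin{lemma}\label{congr}
The value of $u$ on any map $S^4\to M$ is an integer. The value of $4u$ on any map $\CPb\to M$ is an integer congruent to $0$ or $3$ modulo $4$. Modulo $3$, the Steenrod power of $u$ is $\mathcal{P}^1u=2u^2$.
\end{lemma}

\begin{proof}
On a $4$-manifold, $p_1(Q)\equiv w^2$ modulo $4$ for any integral lift $w$ of $w_2(Q)$ \cite{DW59}. This gives the first two claims. The last holds universally: on the maximal torus of $SO(3)$ we have $p_1=t^2$ with $\deg t=2$, and $\mathcal{P}^1t^2=2t^4$.
\end{proof}

\begin{proposition}\label{b4one}
$M_0$ is neither $\mathbb{H}P^n$ nor an exceptional Wolf space.
\end{proposition}

\begin{proof}
Write $u=u_0/t$ and $\tau_1=\rho u_0$, and put $L:=5(n+2)\rho$. By (\ref{F}), $F(u)$ equals $K-Lt$ plus a multiple of $t^2$, and it vanishes at $t=1$. Hence
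\[
F(u)=(1-t)\big(K+(K-L)t\big).
\]
Suppose that $M_0\neq G_2/SO(4)$. Then $u_0$ takes the value $1$ on $\mathbb{H}P^1\subset M_0$, so $1/t\in\mathbb{Z}$ and $|t|\leq1$. By Section \ref{wolfsec} we have $0\leq\rho\leq n-1$, so $0\leq L\leq K$. Thus $F(u)\geq0$.

For $G_2/SO(4)$ we have $\rho=-\frac43$ and $F(u)=80(1-t)(1+\frac43t)$. The first inequality in (\ref{hyp}) says that $1+\frac43t>0$. The value of $4u$ on $\CPb$ is $3/t$, so Lemma \ref{congr} gives $t\leq1$. Again $F(u)\geq0$.
\end{proof}

\subsection{The Grassmannians}

In this subsection $M_0$ is a complex or real Grassmannian with $n\geq3$, other than $\Gr(\mathbb{R}^8)$. We write $u=aC+bS$. Two lemmas are needed. The first confines $(a,b)$ to a sparse set, and the second shows that $F(u)>0$ unless $(a,b)$ is small.

\begin{lemma}\label{lattice}
If $M_0\neq\Gr(\mathbb{R}^7)$, then
\begin{gather}
a,b\in\mathbb{Z},\qquad a-b\equiv0\text{ or }1\pmod4,\label{mod4}\\
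(a,b)\equiv(0,0),\ (1,0)\text{ or }(0,-1)\pmod3.\label{mod3}
\end{gather}
\end{lemma}

\begin{proof}
The space $M_0$ contains $\Gc(\mathbb{C}^4)$. The first two cycles in (\ref{cycles}) give $a\in\mathbb{Z}$ and $3a+b\equiv0$ or $3$ modulo $4$, which is (\ref{mod4}).

The cohomology of $M_0$ has no odd torsion, and Borel's presentation holds modulo $3$. By the splitting principle, $\mathcal{P}^1C=2C^2$ and $\mathcal{P}^1S=-2S^2$. So Lemma \ref{congr} gives
\[
(a^2-a)C^2+2ab\,CS+(b^2+b)S^2=0\quad\text{in }H^8(M_0;\mathbb{F}_3).
\]
The three monomials are independent, except on $\Gc(\mathbb{C}^5)$, where the only relation is $C^2-10CS+5S^2=0$. A non-zero multiple of this relation has coefficient $1$ at $C^2$ or at $S^2$. But neither $a^2-a$ nor $b^2+b$ can be $1$ modulo $3$. So all three coefficients vanish in every case, which is (\ref{mod3}).
\end{proof}

For even $n$ let $\mu':=\mu$. For $n=2k+1$ let $\mu'$ be the Gauss quadrature of $\mu$ with $k+1$ nodes. In both cases $\mu'$ is a probability measure on $[-1,1]$ that agrees with $\mu$ on polynomials of degree $\leq n$. Put
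\[
m_j:=\int|u|^j\,d\mu',\qquad r:=\sqrt{m_{n-2}/m_n},\qquad G:=15\tau_1^2-3(2n-1)\tau_2 .
\]

\begin{lemma}\label{estimate}
If $n$ is odd, the values of $u$ at the nodes are all positive or all negative. For every $n$, with maxima taken over the support of $\mu'$,
\begin{equation}\label{est}
F(u)\geq K-5(n+2)\la\tau_1\ra-r^2\max G,\qquad|\la\tau_1\ra|\leq r\max|\tau_1| .
\end{equation}
Moreover $r^2\leq m_{j-2}/m_j$ for $2\leq j\leq n$. In particular $r^2\leq1/m_2$.
\end{lemma}

\begin{proof}
Let $n=2k+1$. We first check that $H^4\subset\mathcal{A}$. This is known if $n\geq5$, and it is clear if $u$ and $\tau_1$ are independent. So suppose that $n=3$ and $\tau_1=tu$, where necessarily $t\neq0$. In the real case $\tau_1^3=0$, which contradicts $u^3\neq0$. In the complex case $\tau_1=C-5S$, so $1/t=a\in\mathbb{Z}$. Since $\int\tau_1\tau_2\,d\mu=\frac54$ and $\int\tau_1^3\,d\mu=-\frac{55}8$, we get
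\[
F(u)=170-25t-\big(15+\tfrac{30}{11}\big)t^2>0,
\]
contradicting (\ref{hyp}).

By Lemma \ref{HR}, the quadratic form $\int\xi^2u\,d\mu'$ is now definite on polynomials $\xi$ of degree $\leq k$. Choosing $\xi$ to vanish at all nodes but one proves the first claim.

For either parity, $u^n$ thus does not change sign on the support of $\mu'$. If $\varphi$ has degree $j$ in $C,S$, then $\la\varphi\ra$ is the expectation of $\varphi/u^j$ for the probability measure $|u|^nd\mu'/m_n$. The expectation of $u^{-2}$ is $r^2$. Hence $\la\tau_1\ra^2\leq\la\tau_1^2\ra\leq r^2\max\tau_1^2$ and $\la G\ra\leq r^2\max G$. Inserting these bounds in (\ref{F}) gives (\ref{est}). The last claim holds because $\log m_j$ is convex in $j$.
\end{proof}

\begin{proposition}\label{complex}
$M_0$ is not $\Gc(\mathbb{C}^{n+2})$ with $n\geq3$.
\end{proposition}

\begin{proof}
By (\ref{taus}), $G=(n+2)(3nx^2-12x+6n+21)$. So (\ref{est}) gives
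\begin{equation}\label{estc}
\frac{F(u)}{n+2}\geq14n-8-5\la\tau_1\ra-(9n+33)r^2,\qquad|\la\tau_1\ra|\leq(n+2)r .
\end{equation}
If $r^2\leq\frac8{25}$, then $5r<2.83$, and the lower bound is at least $8.29n-24.22>0$. Hence $r^2>\frac8{25}$, and so
\[
8m_2=4a^2+(a+b)^2<25 .
\]
By Lemma \ref{lattice}, the only possibilities for $(a,b)$ are
\[
(1,0),\quad(1,-3),\quad(0,-1),\quad(0,3),\quad(0,-4).
\]
\begin{itemize}
\item For $(1,0)$ we have $u=u_0$ and $F(u)=0$.
\item For $(1,-3)$ the function $u=2x-1$ has mean zero, so $n$ is even by Lemma \ref{estimate}. Then $n\geq4$ and $r^2\leq m_2/m_4=\frac13$. The lower bound in (\ref{estc}) is at least $8n-25>0$.
\item For $u=bS$, formula (\ref{mu}) gives
\[
\la\tau_1\ra=-\frac1b\Big(n+2-\frac{3(n-2)}{2n-1}\Big),\qquad r^2\leq\frac{m_1}{m_3}=\frac{16}{5b^2}.
\]
If $b=-1$, then $\la\tau_1\ra>n-1$. If $b=-4$, then $r^2\leq\frac15<\frac8{25}$. If $b=3$, then $\la\tau_1\ra<0$, and the lower bound in (\ref{estc}) exceeds $14n-8-\frac{16}{45}(9n+33)>0$.
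\end{itemize}
Each case is a contradiction.
\end{proof}

\begin{proposition}\label{real}
$M_0$ is not $\Gr(\mathbb{R}^{n+4})$ with $n=3$ or $n\geq5$.
\end{proposition}

\begin{proof}
We have $F(C)=0$, and also $F(-S)=0$ by the symmetry $\sigma$. So $u\neq C,-S$. By (\ref{mu}) and (\ref{taus}),
\[
G=3(n+2)(n+24)x^2+3(2n-1)(n-4),\qquad16m_2=4(a+b)^2+(a-b)^2 .
\]

Let $n\geq5$, and suppose that $m_2<2$. Then $|a+b|\leq2$, and Lemma \ref{lattice} gives $a-b\in\{-3,0,1,4\}$. If $3$ divides $a-b$, then it divides $a$ and $b$. This forces $a+b=0$, and then $u=0$ by parity. If $a-b=1$, then $u=C$ or $u=-S$. If $a-b=4$, then $a+b$ is even and prime to $3$, so $m_2=2$. All of these are impossible. Hence $r^2\leq\frac12$, and (\ref{est}) gives
\[
F(u)\geq K-4(n+2)(n-4)-\tfrac12(9n^2+51n+156)=\tfrac12(11n^2+5n-124)>0 .
\]

Let $n=3$. The values of $4u$ on $\CPb$ and on its image under $\sigma$ are $j=3a+b$ and $l=-a-3b$. The value of $u$ on $S^4$ is $(j-l)/4$. By Lemma \ref{congr}, $j$ and $l$ are both $0$ or both $3$ modulo $4$. The nodes of $\mu'$ are $x=\pm\frac12$, where $u$ takes the values $j/4$ and $-l/4$. So $jl<0$ by Lemma \ref{estimate}. The case $\{j,l\}=\{3,-1\}$ is $u=C$ or $u=-S$. In every other case $m_2=(j^2+l^2)/32\geq1$. At the nodes $|\tau_1|=\frac12$ and $G=\frac{345}4$, so $F(u)\geq170-\frac{25}2-\frac{345}4>0$.
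\end{proof}

\subsection{The two remaining spaces}

\begin{proposition}\label{rest}
$M_0$ is neither $\Gc(\mathbb{C}^4)$ nor $\Gr(\mathbb{R}^8)$.
\end{proposition}

\begin{proof}
On $\Gc(\mathbb{C}^4)$ write $u=aC+bS$. The proof of (\ref{mod4}) still applies. With $s:=a+b$ and $w:=4a^2+s^2$, formulas (\ref{mu}) and (\ref{taus}) give
\[
\la\tau_1\ra=-\frac{4s}w,\qquad F(u)=80+\frac{80s}w-\frac{600s^2}{w^2}-\frac{360}w .
\]
If $w\geq16$, then $s^2\leq w$ gives $F(u)\geq80-80/\sqrt w-960/w\geq0$. If $w<16$, then by (\ref{mod4}) the pair $(w,s)$ is one of
\[
(1,-1),\quad(8,-2),\quad(5,1),\quad(9,3),\quad(8,2),\quad(13,-3).
\]
The first two have $\la\tau_1\ra\geq1$. The other four have $F(u)=0$, $0$, $\frac{35}2$ and $\frac{320}{169}$. Each contradicts (\ref{hyp}).

On $\Gr(\mathbb{R}^8)$ a basis of $H^4$ is
\[
D_1=\tfrac12p_1(U),\qquad D_2=\tfrac12\big(e(U)+e(U^\perp)\big),\qquad D_3=\tfrac12\big(e(U)-e(U^\perp)\big).
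\]
The relations $p(U)p(U^\perp)=1$ and $e(U)e(U^\perp)=0$ give $D_1^2=D_2^2=D_3^2$ and $D_1D_2D_3=0$. By (\ref{taus}), $\tau_1=0$ and $\tau_2=-24D_1^2$. So for $u=\sum a_iD_i$,
\[
F(u)=288-\frac{504\,|a|^2}{|a|^4+4\sum_{i<j}a_i^2a_j^2}.
\]
We evaluate $u$ on three spheres: $\Gr(\mathbb{R}^5)$, its image under $U\mapsto U^\perp$, and $\mathbb{H}P^1$. This shows that $a_2+a_3$, $a_2-a_3$, and one of $a_1+a_2$, $a_1+a_3$ are integers. Hence the $a_i$ lie all in $\mathbb{Z}$ or all in $\frac12+\mathbb{Z}$.

The value of $4u$ on $\CPb$ is $2\sum a_i$. In the first case $\sum a_i$ is therefore even, and $|a|^2\geq2$. In the second case $a_i^2\geq\frac14$, so $|a|^2\geq\frac34$ and $4\sum_{i<j}a_i^2a_j^2\geq|a|^2$. In both cases the denominator is at least $\frac74|a|^2$, and $F(u)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{b4one}, \ref{complex}, \ref{real} and \ref{rest} exhaust the list of Wolf spaces.
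\end{proof}

The next statement also uses the theorem of \cite{OAI26,HLW26}: a compact QK manifold of dimension $\geq8$ and positive scalar curvature is homothetic to a Wolf space.

\begin{corollary}\label{maincor}
A QK manifold homeomorphic to a Wolf space is homothetic to it. Two compact QK manifolds, one of positive and one of negative scalar curvature, are never homeomorphic.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and the theorem just quoted, it remains to see that distinct Wolf spaces are not homeomorphic. The group $\pi_2$ is $0$ for $\mathbb{H}P^n$, $\mathbb{Z}$ for $\Gc(\mathbb{C}^{n+2})$, and $\mathbb{Z}/2$ for the others. Among the latter, the real Grassmannians have $b_4\geq2$. The exceptional spaces have $b_4=1$ and distinct dimensions.
\end{proof}

\section{Finiteness of volumes on an arbitrary manifold}\label{finsec}

Without knowing the cohomology ring we cannot determine $u$, but we can still bound the volume.

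\begin{theorem}\label{finite}
Let $M$ be a closed manifold of dimension $4n\geq8$. The QK metrics on $M$ with $\nu=-1$ have only finitely many volumes. If $n\geq5$, only finitely many classes $u$ occur.
\end{theorem}

\begin{proof}
Since $4u$ is integral, it suffices to bound $V$, respectively $u$. We may restrict to structures that induce a fixed orientation. The module $S^nH$ is a summand of the spin representation of $Sp(n)\times Sp(1)$, see \cite[Section 2]{SW02}. So the Dirac operator twisted by $S^nH$ is globally defined and is a direct summand of $d+d^*$. Its index
\[
\mathcal{I}=\int_M\widehat A(M)\operatorname{ch}(S^nH)
\]
therefore satisfies $|\mathcal{I}|\leq\sum_ib_i(M)$.

\emph{The case $n\geq5$.} The index is a fixed polynomial function of $u\in H^4(M;\mathbb{R})$. Its term of top degree is $\frac1{(2n)!}\sum_{j=0}^n(n-2j)^{2n}\int_Mu^n$. So it is enough to find $\delta>0$ with $\int_Mu^n\geq\delta\|u\|^n$ for all classes $u$ that occur, where $\|\cdot\|$ is any fixed norm.

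If there is no such $\delta$, there is a sequence of such classes with $u_i/\|u_i\|\to v$, where $v\neq0$ and $v^n=0$. For each $u_i$, Lemma \ref{HR} applies to the whole algebra $\mathcal{A}'$ generated by $H^4$. Let $k=\lfloor n/2\rfloor$. If $v^j\neq0$ with $1\leq j\leq k$, then $v^{2j}\neq0$, and hence $v^{j+1}\neq0$. By induction $v^k\neq0$, and so
\begin{equation}\label{vk}
\int_Mv^{2k}u_1^{n-2k}>0 .
\end{equation}
For $n=2k$ this contradicts $v^n=0$. For $n=2k+1$, the form $(\xi,\xi')\mapsto\int_M\xi\xi'v$ on the degree $4k$ part of $\mathcal{A}'$ is a limit of positive definite forms. The class $v^k$ is null for it, so it lies in its kernel. Pairing with $v^{k-1}u_1$ contradicts (\ref{vk}).

\emph{The cases $n=2,4$.} Lemma \ref{HR} and the Cauchy--Schwarz inequality give $\la\tau_1^2\ra\geq\la\tau_1\ra^2$, as well as
\[
\la\tau_1\ra^n\leq\la\tau_1^n\ra,\qquad|\la\tau_2\ra|^{n/2}\leq|\la\tau_2^{n/2}\ra| .
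\]
The right-hand sides are fixed Pontryagin numbers divided by $V$. If $V\to\infty$ along a sequence, then $\liminf F(u)\geq K>0$, contradicting Theorem \ref{ineq}.

\emph{The case $n=3$.} We expand $\mathcal{I}$ and the Euler characteristic $\chi=\int_M\prod_i(u-x_i^2)$ in terms of $u$ and the $\tau_k$. Up to Pontryagin numbers of $M$,
\[
144\,\mathcal{I}\equiv V\big(292-82\la\tau_1\ra+5\la\tau_1^2\ra+\la\tau_2\ra\big),\qquad
\chi\equiv V\big(44-14\la\tau_1\ra-\la\tau_1^2\ra+3\la\tau_2\ra\big).
\]
Forming $432\,\mathcal{I}-\chi$, we see that $V(832-232\la\tau_1\ra+16\la\tau_1^2\ra)$ is bounded. This quantity is at least $368V$, because $\la\tau_1\ra\leq2$ and $\la\tau_1^2\ra\geq0$.
\end{proof}

\subsection{Comments on the results}

\begin{itemize}
\item Theorem \ref{main} uses only the homotopy type and the rational Pontryagin classes. It therefore also holds for closed manifolds related to a Wolf space by a homotopy equivalence that preserves these classes. We do not know whether homotopy equivalence alone suffices.
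\item The proof of Theorem \ref{finite} uses only the integral cohomology ring and the rational Pontryagin classes. So the set of volumes stays finite when the smooth structure is allowed to vary. For $n\geq5$, (\ref{id1}) shows that $\int_M|W|^2$ also takes only finitely many values.
\item The function $F$ involves classes of degree eight, so the method does not apply to self-dual Einstein $4$-manifolds. It also leaves open whether some other closed simply connected manifold has a negative QK metric.
\end{itemize}

\appendix
\section{Computation of the curvature identity}\label{app}

\begin{proof}[Proof of Proposition \ref{identity}]
All constants below depend only on $n$. By Weyl's first fundamental theorem, the $Sp(n)$-invariant polynomials of degree $d$ on $S^4E^*$ are spanned by the contractions along $4$-valent graphs with $d$ vertices and no loops. For $d=2$ and for $d=3$ there is only one such graph. The resulting invariants are $|W|^2$ and a cubic $Y(W)$. Together with (\ref{CW}), this proves (\ref{id1}).

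We use Latin indices for $E$ and Greek indices for $H$, and we write $\varepsilon$ for both symplectic forms. Choose local frames $e_a$ of $E$ and $h_1,h_2$ of $H$, and let $\theta^a,\eta^a$ be dual to $e_a\otimes h_1,e_a\otimes h_2$. The tensor $W_{abcd}$ is totally symmetric. Put
\[
\Phi_{bcd}:=\theta^aW_{abcd},
\]
and let $\Phi_b$ be the $\mathrm{End}(E)$-valued $1$-form obtained by raising one index. As a $2$-form, $W=-\eta^b\Phi_b$.

\medskip
\emph{Step 1: a pointwise identity.} By (\ref{CW}), the class $(2\pi)^4(5P_1^2+2P_2)$ is represented by the $Sp(1)$-invariant form
\[
\gamma=\eta^a\eta^b\eta^c\eta^d\Big(\tfrac54\tr(\Phi_a\Phi_b)\tr(\Phi_c\Phi_d)+\tr(\Phi_a\Phi_b\Phi_c\Phi_d)\Big).
\]
For a suitable frame of $H$, the forms $\varepsilon_\theta=\varepsilon_{ab}\theta^a\theta^b$ and $\varepsilon_\eta=\varepsilon_{ab}\eta^a\eta^b$ are multiples of $\omega_2\pm i\omega_3$. Averaging over $Sp(1)$ shows that $\gamma\,\Omega^{n-2}$ is a constant multiple of $\gamma\,\varepsilon_\theta^{n-2}\varepsilon_\eta^{n-2}$. Moreover $\eta^a\eta^b\eta^c\eta^d\varepsilon_\eta^{n-2}$ is a constant multiple of $\Pi^{abcd}\varepsilon_\eta^n$, where
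\[
\Pi^{abcd}=\varepsilon^{ab}\varepsilon^{cd}-\varepsilon^{ac}\varepsilon^{bd}+\varepsilon^{ad}\varepsilon^{bc}.
\]
Define
\[
N:=\varepsilon^{ab}\Phi_a\Phi_b,\qquad\Theta:=\tr N,\qquad X:=\varepsilon^{ac}\varepsilon^{bd}\tr(\Phi_a\Phi_b\Phi_c\Phi_d).
\]
The tensor $\tr(\Phi_a\Phi_b)$ is skew. Since $\Phi_{abc}$ is totally symmetric, raising one of its indices gives $\pm N$. Also $\varepsilon^{ad}\tr(\Phi_aN\Phi_d)=\tr N^2$, because the entries of $\Phi_a$ anticommute. Hence
\[
\Pi^{abcd}\tr(\Phi_a\Phi_b)\tr(\Phi_c\Phi_d)=\Theta^2-2\tr N^2,\qquad
\Pi^{abcd}\tr(\Phi_a\Phi_b\Phi_c\Phi_d)=2\tr N^2-X .
\]
So $\gamma\,\Omega^{n-2}$ is a constant multiple of
\begin{equation}\label{pointwise}
\Big(\tfrac54\Theta^2-\tfrac12(\tr N^2+2X)\Big)\varepsilon_\theta^{n-2}\varepsilon_\eta^n .
\end{equation}

Under the identification of $\Lambda^2E^*$ with the complexified Hermitian tensors, $\Theta$ is a constant multiple of $T_W$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $T_W$, each belonging to a quaternionic line. Then $\Theta^2\varepsilon_\theta^{n-2}/\varepsilon_\theta^n$ is a constant multiple of $8\sum_{i<j}\lambda_i\lambda_j=q(T_W)$.

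To treat the second term in (\ref{pointwise}), put
\[
Z_{ab,cd}:=\varepsilon^{ef}\Phi_{abe}\Phi_{cdf},\qquad J_{abcd}:=Z_{ab,cd}+Z_{ac,bd}+Z_{ad,bc}.
\]
The tensor $Z$ is symmetric within each pair of indices and under exchange of the pairs. Let $(\cdot,\cdot)$ denote the contraction of corresponding indices by $\varepsilon$. Up to a fixed sign,
\[
\tr(\Phi_a\Phi_b\Phi_c\Phi_d)=\varepsilon^{pp'}\varepsilon^{qq'}Z_{aq,bp}Z_{cp',dq'}.
\]
Contracting with $\varepsilon^{ad}\varepsilon^{bc}$ gives the pairing of a summand of $J$ with itself. Contracting with $\varepsilon^{ac}\varepsilon^{bd}$ gives the pairing of two different summands. Therefore
\begin{equation}\label{JJ}
\tr N^2+2X=\pm\tfrac13(J,J).
\end{equation}

\medskip
\emph{Step 2: integration by parts.} We now regard forms in the $\theta^a$ as sections of $\Lambda^\bullet E^*$, and we put $d_\kappa:=\theta^a\nabla_{a\kappa}$. By the second Bianchi identity, $\nabla_{a\kappa}W_{bcde}$ is symmetric in its five Latin indices. Hence $d_\kappa\Phi=0$ and $d_\kappa J=0$. For the same reason,
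\[
\varepsilon^{\kappa\lambda}d_\kappa d_\lambda W_{cdef}
=\varepsilon^{\kappa\lambda}\theta^a\theta^b\nabla_{a\kappa}\nabla_{c\lambda}W_{bdef}
=\varepsilon^{\kappa\lambda}\theta^a\theta^b[\nabla_{a\kappa},\nabla_{c\lambda}]W_{bdef}.
\]
We insert $R=\nu R_0+W$ in the commutator. The action of $W$ on the index $b$ contributes nothing, since $W_{acbp}$ is symmetric in $a,b$. Its actions on $d,e,f$ give the three summands of $J_{cdef}$, with a common non-zero coefficient. Thus
\[
\varepsilon^{\kappa\lambda}d_\kappa d_\lambda W=c_0J+\nu\,\ell(W),
\]
where $c_0\neq0$ and $\ell$ is a fixed equivariant linear map. Pairing with $J$ gives
\[
c_0(J,J)=\varepsilon^{\kappa\lambda}d_\kappa(d_\lambda W,J)-\nu(\ell(W),J).
\]
Multiply by $\varepsilon_\theta^{n-2}$ and divide by $\varepsilon_\theta^n$. The first term on the right becomes the divergence of a globally defined vector field. The second becomes $\nu$ times a cubic invariant of $W$. With (\ref{pointwise}) and (\ref{JJ}) we obtain constants $A,A'$ such that
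\begin{equation}\label{cubic}
\la5P_1^2+2P_2\ra=A\av q(T_W)+A'\nu\av Y(W).
\end{equation}

\medskip
\emph{Step 3: the cubic term.} The curvature tensor of an Einstein metric satisfies
\[
\nabla^*\nabla R+\tfrac12\mathcal{K}(R)R=0,
\]
where $\nabla^*\nabla+\mathcal{K}(R)$ is the Lichnerowicz Laplacian. The operator $\mathcal{K}(R)$ is linear in $R$ and acts through the holonomy algebra, so it annihilates $R_0$. On $S^4E^*$, the operator $\mathcal{K}(R_0)$ is a positive multiple of the Casimir operator of $\mathfrak{sp}(n)$, and hence a positive scalar \cite[Section 2]{SW02}. Taking the inner product with $W$ and integrating, we get
\[
\av|\nabla W|^2+c_2\nu\av|W|^2=c_3\av Y(W),\qquad c_2>0 .
\]
On $\Gc(\mathbb{C}^{n+2})$ we have $\nabla W=0$ and $W\neq0$, so $c_3\neq0$. Substituting in (\ref{cubic}) and using $\nu^2=1$ gives (\ref{id2}), with $B=A'/c_3$.
\end{proof}

\begin{thebibliography}{DGLS26}

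\bibitem[Bes87]{Bes87} A.~L. Besse. \emph{Einstein manifolds}. Springer, 1987.

\bibitem[Bor53]{Bor53} A.~Borel. Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts. \emph{Ann. of Math.}, 57:115--207, 1953.

\bibitem[CL97]{CL97} F.~Catanese and C.~LeBrun. On the scalar curvature of Einstein manifolds. \emph{Math. Res. Lett.}, 4:843--854, 1997.

\bibitem[DGLS26]{DGLS26} J.~Daura Serrano, A.~Gohr, M.-A. Lawn, and T.~Schedler. The LeBrun--Salamon conjecture is true in dimensions up to 56. arXiv:2610.06336, 2026.

\bibitem[DW59]{DW59} A.~Dold and H.~Whitney. Classification of oriented sphere bundles over a 4-complex. \emph{Ann. of Math.}, 69:667--677, 1959.

\bibitem[Fuj87]{Fuj87} A.~Fujiki. On the de Rham cohomology group of a compact K\"ahler symplectic manifold. \emph{Adv. Stud. Pure Math.}, 10:105--165, 1987.

\bibitem[HK57]{HK57} F.~Hirzebruch and K.~Kodaira. On the complex projective spaces. \emph{J. Math. Pures Appl.}, 36:201--216, 1957.

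\bibitem[HLW26]{HLW26} Z.~Hu, K.~Liu, and X.~Wan. Transverse rational curves and the LeBrun--Salamon conjecture. arXiv:2610.10410, 2026.

\bibitem[Hor96]{Hor96} R.~Horan. A rigidity theorem for quaternionic-K\"ahler manifolds. \emph{Differential Geom. Appl.}, 6:189--196, 1996.

\bibitem[HS01]{HS01} N.~Hitchin and J.~Sawon. Curvature and characteristic numbers of hyperk\"ahler manifolds. \emph{Duke Math. J.}, 106:599--615, 2001.

\bibitem[LeB88]{LeB88} C.~LeBrun. A rigidity theorem for quaternionic-K\"ahler manifolds. \emph{Proc. Amer. Math. Soc.}, 103:1205--1208, 1988.

\bibitem[LL26]{LL26} C.~LeBrun and M.~Li. Einstein constants and smooth topology, revisited. arXiv:2611.24817, 2026.

\bibitem[LS94]{LS94} C.~LeBrun and S.~Salamon. Strong rigidity of positive quaternion-K\"ahler manifolds. \emph{Invent. Math.}, 118:109--132, 1994.

\bibitem[Nov65]{Nov65} S.~P. Novikov. Topological invariance of rational Pontrjagin classes. \emph{Dokl. Akad. Nauk SSSR}, 163:298--300, 1965.

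\bibitem[NT83]{NT83} T.~Nagano and M.~Takeuchi. Signature of quaternionic Kaehler manifolds. \emph{Proc. Japan Acad. Ser. A}, 59:384--386, 1983.

\bibitem[OAI26]{OAI26} OpenAI. Contact Fano manifolds and the LeBrun--Salamon conjecture. Preprint, github.com/openai/math, 2026.

\bibitem[RS02]{RS02} J.~Roberts and J.~Sawon. Generalisations of Rozansky--Witten invariants. \emph{Geom. Topol. Monogr.}, 4:263--279, 2002.

\bibitem[Sal82]{Sal82} S.~Salamon. Quaternionic K\"ahler manifolds. \emph{Invent. Math.}, 67:143--171, 1982.

\bibitem[SvH19]{SvH19} Y.~Shenfeld and R.~van Handel. Mixed volumes and the Bochner method. \emph{Proc. Amer. Math. Soc.}, 147:5385--5402, 2019.

\bibitem[SW02]{SW02} U.~Semmelmann and G.~Weingart. Vanishing theorems for quaternionic K\"ahler manifolds. \emph{J. Reine Angew. Math.}, 544:111--132, 2002. Section numbers refer to arXiv:math/0001061.

\bibitem[Wol65]{Wol65} J.~A. Wolf. Complex homogeneous contact manifolds and quaternionic symmetric spaces. \emph{J. Math. Mech.}, 14:1033--1047, 1965.

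\bibitem[Yau77]{Yau77} S.-T. Yau. Calabi's conjecture and some new results in algebraic geometry. \emph{Proc. Nat. Acad. Sci. USA}, 74:1798--1799, 1977.

\end{thebibliography}
\end{document}
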